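\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\mi}{\setminus}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{A proof of a conjecture of Janzer, Sudakov and Tomon on small $s$-regular subgraphs, for $s=3$ and all even $s$}
\author{Claude}
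\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Erd\H{o}s, Faudree, Rousseau and Schelp asked how small a subgraph of minimum degree at least $s\geq 3$ one can find in every $n$-vertex graph of average degree $d$. Random graphs show that $\Omega(nd^{-s/(s-2)})$ vertices may be needed. Janzer, Sudakov and Tomon conjectured that for $K\log\log n\leq d\leq n^{1-2/s}$, where $K=K(s)$, this size can be achieved up to a polylogarithmic factor even by an $s$-regular subgraph. We prove their conjecture for $s=3$ and for all even $s$. For odd $s\geq 5$ we prove it in a range that includes all $d\leq n^{1-2/s-4/s^2}$. The subgraph is obtained from a closed trajectory of a rapidly mixing non-reversible Markov chain.
\end{abstract}

\section{Introduction}

Fix an integer $s\geq 3$. Deleting vertices of small degree one at a time shows that a graph with $n$ vertices and $(s-1)n$ edges has a subgraph of minimum degree at least $s$, but it says nothing about the size of this subgraph. Sauermann \cite{sauermann}, confirming a conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs1}, proved that a single edge above the exact threshold forces such a subgraph on at most $(1-\eps_s)n$ vertices. The general question, raised in \cite{efrs2}, is how small the subgraph can be taken when the average degree is $d$. Random graphs impose the following limit, see \cite[Proposition 1.1]{jst}.

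\begin{fact}\label{fact1} For $s\leq d\leq n-1$ there is an $n$-vertex graph of average degree at least $d$ in which every subgraph of average degree at least $s$ has $\Omega(nd^{-s/(s-2)})$ vertices.
\end{fact}

Janzer, Sudakov and Tomon \cite{jst} showed that this is tight up to a polylogarithmic factor. They conjectured that the same is true for subgraphs of minimum degree at least $s$, and indeed for $s$-regular subgraphs.

\begin{conj}[\cite{jst}]\label{conject} For every $s\geq 3$ there is a constant $K$ such that the following holds for large $n$. If $K\log\log n\leq d\leq n^{1-2/s}$, then every $n$-vertex graph of average degree at least $d$ has an $s$-regular subgraph on at most $nd^{-s/(s-2)}(\log n)^K$ vertices.
\end{conj}

The lower bound on $d$ comes from the Erd\H{o}s--Sauer problem. Janzer and Sudakov \cite{js} proved that average degree $K_s\log\log n$ forces an $s$-regular subgraph, and by a construction of Pyber, R\"odl and Szemer\'edi \cite{prs} this is optimal. Just beyond the other end of the range, O.~Janzer \cite{janzer1,janzer2} proved for even $s$ and for $s=3$ that average degree $n^{1-2/s+\eps}$ forces an $s$-regular subgraph of bounded size. Recently Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{hjjs} obtained the conjectured size for subgraphs of minimum degree at least $s$ when $s$ is even. They named odd $s$ as the main remaining problem, and regular subgraphs as an even stronger goal. To our knowledge, Conjecture \ref{conject} has not been proved for any value of $s$.

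In this paper we prove the following theorem. Let
\[\alpha_s=1-\frac{2}{s}\quad\text{if $s=3$ or $s$ is even},\qquad \alpha_s=\frac{(s-2)^2}{s^2-2s+4}>1-\frac2s-\frac4{s^2}\quad\text{if $s\geq 5$ is odd}.\]

\begin{theo}\label{thm} For every $s\geq 3$ there is a constant $K$ such that the following holds for large $n$. If $K\log\log n\leq d\leq n^{\alpha_s}$, then every $n$-vertex graph of average degree at least $d$ has an $s$-regular subgraph on at most
\[nd^{-s/(s-2)}(\log n)^K\]
vertices.
\end{theo}

So Conjecture \ref{conject} holds for $s=3$ and for all even $s$. For example, up to polylogarithmic factors one can find a cubic subgraph on $n/d^3$ vertices and a $4$-regular subgraph on $n/d^2$ vertices. For odd $s\geq 5$ we do not settle the range $n^{\alpha_s}<d\leq n^{1-2/s}$. By Fact \ref{fact1}, the bound in Theorem \ref{thm} is always optimal up to the polylogarithmic factor.

The difficulty is that no vertex may have the wrong degree. In \cite{hjjs}, counting arguments give subgraphs with few vertices of low degree, and these vertices are repaired by taking the union of a sunflower. This leaves no control over the degrees in the kernel. We proceed differently. We maintain about $nd^{-s/(s-2)}$ small disjoint forests in the graph and change them by local moves, designed so that a vertex meets exactly $s$ edges between entering and leaving. A closed sequence of moves in which no vertex enters twice traces out an $s$-regular subgraph. If moves could also be performed backwards, then a short sequence of them could replace any one forest by a random one, and the process would mix rapidly. Backward moves destroy the degree count, so we never perform them. We use them instead as small negative corrections to the rates of the forward moves. This gives a rapidly mixing chain with a prescribed distribution, and such a chain has short closed trajectories.

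Obtaining regular subgraphs from closed walks in an auxiliary graph goes back to \cite{janzer1,janzer2}. Auxiliary graphs on large sets are used in \cite{hjjs} and in work on the hypergraph Moore bound \cite{gkm}. Our mixing estimate uses the method of comparison by paths \cite{dsc}. Correcting an approximate solution by a small signed one is a theme familiar from design theory \cite{keevash}.

\textit{Organization.} Section \ref{sect2} derives Theorem \ref{thm} from two lemmas. The first, Lemma \ref{host}, provides a convenient subgraph to work in and is proved in the appendix. The second, Lemma \ref{closed}, provides the closed sequence of moves. Section \ref{sect3} reduces it to our key statement, Lemma \ref{mainlem}. Section \ref{sect4} collects the estimates needed for that lemma, and Section \ref{sect5} proves it.

\textit{Notation.} Subgraphs are non-empty, $\Gamma(v)$ is the neighbourhood of $v$, and $L=\log n$ is the natural logarithm. Implied constants depend only on $s$. A quantity is \emph{negligible} if it tends to $0$ faster than every power of $n$, uniformly in the choices involved. We often write $+$ and $-$ for adding elements to a set and removing them.

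A \emph{signed flow} on a finite set is a real function $J$ on ordered pairs, and a \emph{flow} is a non-negative signed flow. We put
\[\Vert J\Vert=\sum_{x,y}|J(x,y)|,\quad \dv J(x)=\sum_y\bigl(J(y,x)-J(x,y)\bigr),\quad \E_J(f)=\sum_{x,y}J(x,y)(f(x)-f(y))^2,\]
and call $J$ negligible if $\Vert J\Vert$ is. For a probability distribution $\pi$ and $g\geq 0$, let $\Ent_\pi(g)=\mathbb{E}_\pi[g\log g]-\mathbb{E}_\pi[g]\log\mathbb{E}_\pi[g]$.

\section{Proof of Theorem \ref{thm}}\label{sect2}

Let $G$ be a graph as in Theorem \ref{thm}. Let $A$ be large in terms of $s$, and set
\[t=\lfloor s/2\rfloor,\qquad q=2t,\qquad r_0=nd^{-s/(s-2)}\geq 1,\qquad \delta=L^{-A},\qquad M=\delta^{-6s}.\]
Implied constants never depend on $A$. Hence we may assume that $\delta L^{O(1)}=o(1)$ for each of the finitely many factors $L^{O(1)}$ below. We take $K$ large in terms of $A$, and suppose for contradiction that
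\begin{equation}\label{assumption}
\text{$G$ has no $s$-regular subgraph on at most $M^{19s}r_0$ vertices.}
\end{equation}

The \emph{gap} of a bipartite graph with edge weights $w(uv)$ is one minus the second singular value of the matrix $\bigl(w(uv)/\sqrt{\deg u\deg v}\bigr)$, where rows and columns correspond to the two sides and degrees are weighted. An \emph{$(a,b)$-double star} is an edge $xy$ with $a$ leaves attached to $x$ and $b$ leaves attached to $y$.

\begin{lem}\label{host} There are a bipartite subgraph $H$ of $G$ with sides $V_1,V_2$ and $N$ vertices, a number $\Delta\geq M^{6s}$, and a family of forests in $H$, called \emph{good}, such that the following holds with $\lambda=\Delta^{-2/(s-2)}$ and $\rho=\lambda N/\Delta$.
\begin{itemize}
\item[(H1)] $M^{-2}\leq\rho\leq L^{O(1)}r_0$.
\item[(H2)] All degrees of $H$ lie between $L^{-O(1)}\Delta$ and $\Delta$, and $H$ has gap at least $L^{-O(1)}$.
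\item[(H3)] Single vertices are good. Taking subforests and adding isolated vertices preserves goodness. If $v$ is a vertex of a good forest of size $O(1)$, then all but $O(\delta^2\Delta)$ edges of $H$ at $v$ can be added as a pendant edge so that the forest stays good.
\item[(H4)] Let $1\leq a,b\leq t$. The leaves of a good star with $a$ leaves have at most $M\Delta\lambda^{a-1}$ common neighbours. If $s$ is odd, then for every good $(a,b)$-double star there are at most $M\Delta^2\lambda^{a+b-1}$ double stars with the same two sets of leaves.
\end{itemize}
\end{lem}

Let $r=\lceil M^5\rho\rceil$. Since $\lambda\leq M^{-12}$, we have
\begin{equation}\label{rsize}
M^3\leq r\leq M^{-6}N/\Delta.
\end{equation}

We define oriented binomial trees $B_0,\dots,B_q$ with coloured arcs, each with two special nodes called its \emph{tail} and its \emph{head}. The tree $B_0$ is a single node, which is both. To form $B_m$, take two copies of $B_{m-1}$ and add an arc of colour $m$ from the tail of the first to the head of the second. These two nodes are the tail and the head of $B_m$. By induction, the arcs at the head of $B_m$ are $m$ incoming arcs, one of each colour $1,\dots,m$, and deleting the head leaves one copy of each of $B_0,\dots,B_{m-1}$. The same holds for the tail, with outgoing arcs.

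\begin{defi} A \emph{block} is a pair $\bu=(u_1,u_2)\in V_1\times V_2$. Suppose that pairwise disjoint blocks are assigned to the nodes of $B_m$. An arc of colour $j$ from $\bu$ to $\bv$ stands for the edge $u_1v_2$ if $j\leq t$, and for the edge $u_2v_1$ if $j>t$. If $s$ is odd, we also join the two vertices of each block. The assignment is a \emph{cluster of type $m$}, or \emph{$m$-cluster}, if the resulting forest is a good forest in $H$.
\end{defi}

Deleting the head of an $m$-cluster $C$ leaves clusters $C^-_0,\dots,C^-_{m-1}$, and deleting its tail leaves clusters $C^+_0,\dots,C^+_{m-1}$. Here the index is the type. We call them the \emph{pieces} of $C$, and write $C^-$ and $C^+$ for these two sets of pieces.

\begin{defi} A \emph{packing} is a set $z$ of vertex-disjoint clusters of types less than $q$. Let $1\leq m\leq q$ and let $C$ be an $m$-cluster with $C^-\su z$ whose head is disjoint from $z$. Then the step $z\to z-C^-+C^+$ is an \emph{$m$-move}. We say that the head of $C$ is \emph{born} and the tail of $C$ \emph{dies}, and we say the same of their vertices. A \emph{move} is a $q$-move.
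\end{defi}

The two packings determine $C$. Let $R=2\lceil L^2\rceil$. Time will run on the circle $\mathbb{R}/R\mathbb{Z}$.

\begin{lem}\label{closed} There is a closed sequence of at least one and at most $r/\delta^2$ moves, performed at distinct times during one turn around the circle, such that for each vertex of $H$ the set of times at which it lies in the current packing is empty or an interval of length at most $4$.
\end{lem}

To deduce Theorem \ref{thm}, let $G'$ be the union of the forests of the $q$-clusters used in these moves. Every vertex of $G'$ is born exactly once, as part of some block, and dies together with that block. A move creates precisely the arcs into its head and destroys precisely the arcs out of its tail. So over its whole life a block $\bu$ has exactly one incoming and one outgoing arc of each colour $1,\dots,q$.

The incoming arcs come from $q$ different blocks and the outgoing arcs go to $q$ different blocks. No block is of both kinds: the former are born at most $4$ time units before $\bu$, the latter at most $4$ units after $\bu$, and $R>8$. Therefore each vertex of $\bu$ gets $t$ edges from incoming arcs and $t$ other edges from outgoing arcs. If $s$ is odd, it gets one more edge inside $\bu$. Thus $G'$ is $s$-regular. By (H1) it has at most $2r/\delta^2\leq M^{19s}r_0$ vertices, contrary to (\ref{assumption}). This proves Theorem \ref{thm}.

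\section{Proof of Lemma \ref{closed}}\label{sect3}

Let $\Omega$ be the set of packings with at most $r$ clusters of each type. Given labels $c(v)\in\mathbb{Z}/R\mathbb{Z}$, call a vertex $v$ \emph{active} at time $\tau$ if the distance from $\tau$ to $c(v)$ is less than $2$. The following lemma is the core of the paper. It describes a rapidly mixing Markov chain on $\Omega$, nearly all of whose jumps are moves.

\begin{lem}\label{mainlem} There are labels $c(v)$ and probability distributions $\pi_\tau\geq e^{-n^2}$ on $\Omega$, continuous in $\tau$ and smooth between consecutive integers, such that a $\pi_\tau$-random packing is non-empty and consists of active vertices with probability at least $1-1/n$. Moreover, for non-integer $\tau$ there are flows $J=J_\tau$ and $J'=J'_\tau$ on $\Omega$, measurable in $\tau$, with the following five properties.
\begin{itemize}
\item[(a)] $\partial_\tau\pi_\tau=\dv(J+J')$.
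\item[(b)] $\Ent_{\pi_\tau}(f^2)\leq\E_{J+J'}(f)$ for all $f\colon\Omega\to\mathbb{R}$.
\item[(c)] $\Vert J\Vert\leq 3r/\delta$ and $\Vert J'\Vert\leq 1/n$.
\item[(d)] $J$ is supported on moves in which only active vertices are born.
\item[(e)] For every $z\in\Omega$ and every vertex $v$, the moves out of $z$ in which $v$ is born have total $J$-weight at most $\delta\pi_\tau(z)$. So do the moves into $z$ in which $v$ dies.
\end{itemize}
\end{lem}

We now deduce Lemma \ref{closed}. To prevent vertices from being born twice, we add to the state a set $W$ of active vertices that are still allowed to be born. Let $\beta_\tau$ be the distribution of a random set which contains each active vertex independently with probability $e^{-x}/2$, where $x\leq 4$ is the time since it became active. Let $\Pi_\tau=\pi_\tau\otimes\beta_\tau$. We omit the index $\tau$ when it is fixed.

Let $D$ be the flow with weight $\Pi(z,W)$ on each \emph{deletion} $(z,W)\to(z,W-v)$, $v\in W$. Let $\bar J$ have weight $J(z,z')\beta(W)$ on $(z,W)\to(z',W)$, and define $\bar J'$ in the same way. By (a),
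\[\partial_\tau\Pi=\dv(\bar J+\bar J'+D).\]
Entropy is subadditive on product spaces, and a two-point distribution with both probabilities $\Omega(1)$ satisfies a logarithmic Sobolev inequality with constant $O(1)$. So (b) gives
\begin{equation}\label{lsi-product}
\Ent_\Pi(f^2)\leq\E_{\bar J+\bar J'}(f)+O(\E_D(f)).
\end{equation}

For each move $z\to z'$, in which $\bv$ is born and $\bu$ dies, and for each $W$, transfer the weight $J(z,z')\beta(W)$ to the pair
\[(z,W\cup\bv)\to(z',W\mi\bu).\]
Call the resulting flow $J^*$. This pair is joined by a path consisting of at most two deletions, the step $(z,W)\to(z',W)$, and at most two more deletions. Let $D'$ be the total weight that these paths put on deletions. For a fixed move, a given deletion arises from $O(1)$ sets $W$, and changing two elements of $W$ changes $\beta(W)$ by a bounded factor. Hence (e) gives $D'\leq O(\delta)D\leq D/2$. So
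\[Q=J^*+\bar J'+(D-D')\]
is a flow, and $\dv Q=\partial_\tau\Pi$ because $\dv J^*=\dv(\bar J+D')$. By the Cauchy--Schwarz inequality, $\E_{\bar J}\leq 5(\E_{J^*}+\E_{D'})$. Therefore (\ref{lsi-product}) yields $\Ent_\Pi(f^2)=O(\E_Q(f))$.

Consider the Markov process that jumps from $x$ to $y$ at rate $Q(x,y)/\Pi(x)$. At integer times we remove from $W$ the vertices that stop being active, and we add each vertex that is about to become active with probability $1/2$. By the state at an integer time $i$, and by $\Pi_i$, we mean those just after this update. If the process starts with distribution $\Pi_0$, it has distribution $\Pi_\tau$ at time $\tau$.

Now start from any positive distribution, and let $g=g_\tau$ be the density of the process with respect to $\Pi_\tau$. Between integer times, for almost all $\tau$,
\[\partial_\tau\Ent_\Pi(g)=-\sum_{x,y}Q(x,y)\Bigl(g(x)\log\frac{g(x)}{g(y)}-g(x)+g(y)\Bigr)\leq-\E_Q(\sqrt g)\leq-\Omega(\Ent_\Pi(g)).\]
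The updates at integer times do not increase relative entropy. The initial entropy is $O(n^2)$, so at time $R/2\geq L^2$ it is $o(1)$. By Pinsker's inequality and continuity, from \emph{every} initial state the distribution at time $R/2$ is within total variation distance $o(1)$ of $\Pi_{R/2}$.

Call a trajectory on $[0,R/2]$ \emph{successful} if it uses no jump of $\bar J'$, makes at most $r/(2\delta^2)$ moves, and at every integer time has a non-empty packing of active vertices. By Lemma \ref{mainlem} and Markov's inequality, the process started from $\Pi_0$ is successful with probability $1-o(1)$. Its two endpoints are nearly independent. So the set of pairs $(x,y)$ joined by a successful trajectory has $(\Pi_0\otimes\Pi_{R/2})$-measure $1-o(1)$. The same holds for trajectories from $y$ to $x$ on $[R/2,R]$. Hence some pair has both, and together they form a closed trajectory.

Along this trajectory a vertex $v$ lies in the packing only while it is active. In particular, there is at least one move. While $v$ is active, it never re-enters $W$. It can only be born if it is in $W$, and after its death it is not in $W$. So $v$ is born at most once, and Lemma \ref{closed} follows.

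\section{Preparations for the proof of Lemma \ref{mainlem}}\label{sect4}

In this section we choose the labels, define $\pi_\tau$, and show that a $\pi_\tau$-random packing is well distributed. Let $\omega_\tau(v)=n^{-10\phi(x)}$, where $x$ is the distance from $\tau$ to $c(v)$ and $\phi(x)=\min(1,\max(0,x-1))$. So inactive vertices have weight $n^{-10}$. Give each edge $uv$ of $H$ the weight $\omega_\tau(u)\omega_\tau(v)$.

\begin{claim}\label{labels} The labels can be chosen so that, for all $\tau$, the weighted graph has gap at least $L^{-O(1)}$ and $\omega_\tau(\Gamma(v))\geq L^{-O(1)}\Delta$ for all $v$.
\end{claim}
\begin{proof} Choose the labels independently and uniformly, and fix $\tau$. The variables $\bar\omega(v)=\omega_\tau(v)/\mathbb{E}\omega_\tau(v)$ are at most $R$. By Chernoff's bound, $\bar\omega(\Gamma(v))=(1\pm\delta)\deg v$ for all $v$, except with negligible probability.

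The matrix Bernstein inequality \cite{tropp} states that independent symmetric random matrices $Z_u$ of order at most $n$, with mean zero, $\Vert Z_u\Vert\leq b$ and $\Vert\sum\mathbb{E}Z_u^2\Vert\leq b$, satisfy $\Pr(\Vert\sum Z_u\Vert\geq\delta)\leq 2ne^{-\delta^2/(3b)}$. The matrix defining the gap of $H$ has norm $1$, and its rows $x_u$ satisfy $\Vert x_u\Vert^2\leq L^{O(1)}/\Delta$. Take $Z_u=(\bar\omega(u)-1)x_u^{T}x_u$ and $b=L^{O(1)}/\Delta$. Except with negligible probability, multiplying each row by $\sqrt{\bar\omega(u)}$ changes the squared singular values by at most $\delta$. The same argument then applies to the columns.

The resulting matrix agrees with that of the weighted graph up to scaling rows and columns by factors $1\pm O(\delta)$. This proves the assertion for our fixed $\tau$. Take a union bound over multiples $\tau$ of $1/n$. Rounding any other $\tau$ changes the weights only by factors $1\pm\delta$.
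\end{proof}

Fix such labels and a time $\tau$. Let $P(u,v)=\omega(v)/\omega(\Gamma(u))$, for $uv\in E(H)$, be the random walk on the weighted graph. Let $\sigma(v)$ be proportional to $\omega(v)\omega(\Gamma(v))$, with total $1$ on each side, and let $\kappa(u,v)=P(u,v)/\sigma(v)=\kappa(v,u)$. By Claim \ref{labels} the total edge weight is between $L^{-O(1)}N\Delta$ and $N\Delta$. Hence
\begin{equation}\label{walk}
n^{-12}\leq\sigma(v)\leq L^{O(1)}\frac{\omega(v)}{N},\qquad P(u,v)\leq\frac{L^{O(1)}}{\Delta},\qquad\kappa(u,v)\leq L^{O(1)}\frac N\Delta.
\end{equation}
The bound on the gap gives an integer $\ell_0=L^{O(1)}$ with
\begin{equation}\label{mix}
P^\ell(u,v)\leq 1.01\,\sigma(v)\quad\text{for all }\ell\geq\ell_0.
\end{equation}

For a cluster $C$ put
\[\mu(C)=\prod_{v}\sigma(v)\prod_{uv}\kappa(u,v),\]
where the products run over the vertices and edges of its forest. Then $\mu(C)\geq n^{-O(1)}$ and $|\partial_\tau\log\mu(C)|=O(L)$. Suppose we grow a forest of this shape vertex by vertex, drawing the first vertex of each component from $\sigma$ and every other vertex by a step of $P$. Then $\mu(C)$ is the probability of obtaining $C$. Likewise, if $T$ is a piece of $C$, then $\mu(C\mid T)=\mu(C)/\mu(T)$ is the probability of obtaining $C$ when we start from $T$.

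The $m$-clusters with a given vertex $v$ in a given position have total weight at most $\sigma(v)$. By (H3) and (\ref{walk}), the growth fails to produce a cluster with probability at most $L^{O(1)}\delta^2$. Together with (\ref{rsize}), this shows that for each $m$
\begin{equation}\label{avoid}
\text{the $m$-clusters avoiding a given set of $O(r)$ vertices have total $\mu$-weight in $[1-\delta,1]$.}
\end{equation}

\begin{lem}\label{spread} Let $0\leq j<m\leq q$ and $\eps\in\{+,-\}$, and let $T$ be a $j$-cluster. Give each $m$-cluster $C$ with $C^\eps_j=T$ the weight $\mu(C\mid T)$.
\begin{itemize}
\item[(i)] The total weight lies in $[1-\delta,1]$.
\item[(ii)] The clusters containing a given vertex outside $T$ have weight at most $\delta^5$.
\item[(iii)] Let $I$ be a non-empty set of indices other than $j$. The clusters with prescribed pieces $C^\eps_i=T_i$ for $i\in I$ have weight at most $\delta^5\prod_{i\in I}r\mu(T_i)$.
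\end{itemize}
\end{lem}
\begin{proof} Parts (i) and (ii) follow from the growth process, (H3) and (\ref{walk}). For (iii), let $\bu$ be the block whose deletion leaves $C^\eps$. The pieces $T$ and $T_i$ are joined to $\bu$ by $h=|I|+1$ edges, whose other ends are prescribed. Summing over the remaining pieces gives a factor at most $1$, and the pieces $T_i$ give the factor $\prod\mu(T_i)$. It remains to sum over $\bu$.

If all $h$ edges meet the same vertex of $\bu$, we sum out the other vertex as well. By (H4) and (\ref{walk}), what is left is at most
\[M\Delta\lambda^{h-1}\cdot L^{O(1)}N^{-1}(N/\Delta)^h=L^{O(1)}M\rho^{h-1}.\]
Suppose that they meet both vertices. For odd $s$ the sum is at most
\[M\Delta^2\lambda^{h-1}\cdot L^{O(1)}N^{-2}(N/\Delta)^{h+1}=L^{O(1)}M\rho^{h-1}.\]
For even $s$ we use the first bound twice and get $L^{O(1)}M^2\rho^{h-2}\leq L^{O(1)}M^4\rho^{h-1}$. As $r\geq M^5\rho$, each of these is at most $\delta^5r^{h-1}$.
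\end{proof}

We want $\pi$ to resemble $r$ independent $\mu$-random clusters of each type, conditioned to be disjoint. We define it indirectly, so that the following result applies. The \emph{hard-core measure} $\hat\pi$ on a finite graph with activities $a(x)>0$ gives each independent set a probability proportional to the product of its activities. Its \emph{Glauber dynamics} deletes each element at rate $1$ and inserts each insertable element $x$ at rate $a(x)$. Let $\hat\Psi$ be the flow with weight $\hat\pi(\zeta)a(x)$ on each insertion $\zeta\to\zeta+x$.

\begin{theo}[\cite{dpp} and \cite{sty}]\label{hardcore} Suppose that the neighbours of each vertex have total activity at most $1/2$. Let $p\leq 1/2$ be a lower bound for the smallest non-zero rate divided by the largest total rate out of a state. Then $\Ent_{\hat\pi}(f^2)\leq 40\log(1/p)\,\E_{\hat\Psi}(f)$ for all $f$.
\end{theo}

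Indeed, by the theorem of Dai Pra and Posta \cite{dpp} on general hard-core models, the modified logarithmic Sobolev inequality holds with constant $2$. By Salez, Tikhomirov and Youssef \cite[Theorem 1]{sty}, passing to the unmodified inequality costs a factor $20\log(1/p)$.

We use the graph whose vertices are the pairs $(i,T)$, where $1\leq i\leq 8r$ and $T$ is a cluster of type less than $q$. The activity of $(i,T)$ is $\mu(T)/4$. Two pairs are adjacent if their clusters intersect, or if they have the same index $i$ and the same type. The pairs containing a given vertex of $H$ have total activity at most $L^{O(1)}r/N\leq\delta^2$, so Theorem \ref{hardcore} applies with $p=n^{-O(1)}$.

From a $\hat\pi$-random set, retain for each type the $r$ clusters with the smallest indices, or all of them if there are fewer. Let $\pi=\pi_\tau$ be the distribution of this packing. It has the required dependence on $\tau$, and $\pi\geq n^{-O(r)}\geq e^{-n^2}$. Each pair is present with probability at most its activity, so by (\ref{walk})
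\begin{equation}\label{inactive}
\pi(z\text{ contains an inactive vertex})\leq n^{-8}.
\end{equation}

Call a packing \emph{full} if it has exactly $r$ clusters of each type. Conditionally on everything else, each combination of an index and a type is occupied with probability at least $1/6$, by (\ref{avoid}). So $z$ is full except with the negligible probability $e^{-\Omega(r)}$. If two full packings $z,z'$ differ in $O(1)$ clusters, then
\begin{equation}\label{ratio}
\frac{\pi(z')}{\pi(z)}=(1\pm\delta)\frac{\prod_{T\in z'}\mu(T)}{\prod_{T\in z}\mu(T)}.
\end{equation}
To see this, fix the indices of the retained clusters. The remaining factor is the partition function of the pairs with larger indices that avoid $z$, and forbidding $O(1)$ further vertices changes it by a factor $e^{O(\delta^2)}$. Next, for any number of distinct clusters $T_1,\dots,T_h$,
\begin{equation}\label{include}
\pi(z\text{ is full and contains }T_1,\dots,T_h)\leq\prod_{i=1}^h(1+O(\delta))\,r\mu(T_i).
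\end{equation}
This follows by induction on $h$. Replace $T_h$ by an arbitrary cluster of the same type disjoint from $z$, apply (\ref{ratio}) and (\ref{avoid}), and note that each packing is obtained in at most $r$ ways.

An \emph{exchange of type $j$} is a step $z\to z-T+T'$, where $z$ is full, $T\in z$ and $T'$ have type $j$, and $T'$ is disjoint from $z$. Let $\Psi_j$ give it the weight $\pi(z)\mu(T')$, and let $\Psi=\Psi_0+\dots+\Psi_{q-1}$.

\begin{lem}\label{exchange} Let $\tau$ not be an integer. There are a negligible flow $\Psi'$ and a signed flow $\Theta_0$ such that $\Ent_\pi(f^2)\leq O(L)\E_{\Psi+\Psi'}(f)$ for all $f$, and $\partial_\tau\pi=\dv\Theta_0$ with $|\Theta_0|\leq O(L)(\Psi+\Psi')$.
\end{lem}
\begin{proof} Project $\hat\Psi$ to $\Omega$ and discard loops. If $z$ is full and inserting $(i,T')$ changes it, then $T'$ displaces the retained cluster of its type with the largest index. By symmetry this cluster is uniformly distributed given $z$. As $T'$ is inserted at total rate at most $2r\mu(T')$, the projection is at most $2\Psi+\Psi'$, where $\Psi'$ comes from packings that are not full. Now Theorem \ref{hardcore} gives the first assertion.

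The function $g=\partial_\tau\log\hat\pi$ has mean zero and is $O(L)$-Lipschitz in the Hamming distance. Run the Glauber dynamics with the same clocks from two sets that differ in one element. The disagreement disappears at rate at least $1$, and new ones arise at rate at most $1/2$. By path coupling, the semigroup $e^{x\mathcal{L}}$ of the dynamics contracts Lipschitz constants by $e^{-x/2}$. So $h=\int_0^\infty e^{x\mathcal{L}}g\,dx$ is $O(L)$-Lipschitz and $-\mathcal{L}h=g$. By reversibility, the signed flow $\hat\Psi(\zeta,\zeta')(h(\zeta')-h(\zeta))$ has divergence $\hat\pi g=\partial_\tau\hat\pi$. Let $\Theta_0$ be its projection.
\end{proof}

We need two kinds of statistics of a packing $y$. For the first, fix $j,m,\eps,T$ as in Lemma \ref{spread} and a possibly empty set $I\su\{0,\dots,m-1\}\mi\{j\}$. We do not require $T$ to be disjoint from $y$. An \emph{extension} is an $m$-cluster $C$ with $C_j^\eps=T$ and $C^\eps_i\in y$ for all $i\in I$. Its weight is
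\[\frac{\mu(C\mid T)}{\prod_{i\in I}r\mu(C^\eps_i)}.\]
It is \emph{free} if its vertices outside $T$ and outside these pieces $C_i^\eps$ avoid $y$. Let $Y(y)$ be the total weight of the free extensions. For a vertex $x$, let $Y_x(y)$ be the total weight of all extensions that contain $x$ outside $T$.

For the second, fix $0\leq m<q$. A \emph{signed cluster} $X$ is an $m$-cluster together with a sign $\eps$. Its pieces are the members of $X^\eps$, and its \emph{root} is the remaining block: the tail if $\eps=+$ and the head if $\eps=-$. Put
\[\xi(X)=\frac{\mu(X)}{\prod_{i<m}r\mu(X_i^\eps)}.\]
Let $X$ be positive and $X'$ negative. If an arc of colour $m+1$ from the root of $X$ to the root of $X'$ produces an $(m+1)$-cluster $C$, let $\kappa(X,X')=\kappa(X',X)$ be the value of $\kappa$ on the new edge. In this case
\begin{equation}\label{halves}
\mu(C)=\mu(X)\kappa(X,X')\mu(X'),\qquad C^-=X+(X')^-,\qquad C^+=X'+X^+.
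\end{equation}
For all other pairs of signed clusters let $\kappa=0$. Given signed clusters $X_0$ and $X_{\ell+1}$, define
\begin{equation}\label{defS}
S_y(X_0,X_{\ell+1})=\sum_{X_1,\dots,X_\ell}\ \prod_{i=1}^\ell\xi(X_i)\prod_{i=0}^\ell\kappa(X_i,X_{i+1}).
\end{equation}
The sum runs over sequences whose $m\ell$ pieces are distinct and belong to $y$, and $\ell$ is whichever of $\lceil L\rceil\ell_0$ and $\lceil L\rceil\ell_0+1$ allows the signs to alternate.

\begin{lem}\label{typical} Except with negligible probability, a $\pi$-random packing $z$ is full and has the following properties, for all packings $y$ with $|y\triangle z|\leq 4q$ and all choices of the data above.
\begin{itemize}
\item[(P1)] For every vertex $v$, at most $L^2$ clusters of $z$ meet $\Gamma(v)$.
\item[(P2)] $Y_x(y)\leq\delta^4$.
\item[(P3)] $Y(y)=1\pm O(\delta)$.
\item[(P4)] $S_y(X_0,X_{\ell+1})\leq 1.1$.
\end{itemize}
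\end{lem}

We call such packings $z$ \emph{typical}.

\begin{proof} All probabilities and expectations below are restricted to the event that $z$ is full. There are $n^{O(1)}$ choices of the data and of a set $y_0$ of at most $4q$ clusters, so we may fix them. Let $p=\lceil L^2\rceil$. The clusters meeting $\Gamma(v)$ satisfy $\sum r\mu(T)\leq L^{O(1)}r\Delta/N\leq\delta$, so (P1) follows from (\ref{include}).

\emph{Proof of (P2).} It suffices to bound $Y_x(z\cup y_0)$, which is defined by the same formula. Expand its $p$-th moment as a sum over $p$ extensions, apply (\ref{include}), and choose the extensions one at a time. Call a cluster \emph{known} if it lies in $y_0$ or is a piece required by an earlier extension. There are $O(p)$ known clusters. For an unknown piece, the factor from (\ref{include}) cancels the denominator in the weight, up to $1+O(\delta)$. So the choices with no known piece contribute $O(\delta^5)$ by Lemma \ref{spread}(ii), and the others contribute $O(p^q\delta^5)$ by Lemma \ref{spread}(iii). The moment is at most $(\delta^4/e)^p$, and Markov's inequality gives (P2).

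\emph{Proof of (P3).} If an extension is counted in exactly one of $Y(y)$ and $Y(z)$, then it contains, outside $T$, a vertex of a cluster in $y\triangle z$. Hence (P2) implies
\begin{equation}\label{lipschitz}
|Y(y)-Y(z)|\leq\delta^3,
\end{equation}
and it suffices to treat $Y=Y(z)$. We use a size-bias argument in the spirit of \cite{gg}.

Consider a full $z$, a free extension $C$, and disjoint clusters $F=(F_i)_{i\in I}$, where $F_i$ has type $i$ and avoids both $z$ and $C-T$. Replace each $C^\eps_i$, $i\in I$, by $F_i$ to get $z'$. This is a bijection onto the triples $(z',C,F)$ in which $z'$ is full, $C^\eps_j=T$, the vertices of $C-T$ avoid $z'$, and $F\su z'$. By (\ref{avoid}) and (\ref{ratio}), every function $g\geq 0$ satisfies
\[\mathbb{E}[Yg(Y)]=(1\pm O(\delta))\sum_{z'}\pi(z')\sum_{C,F}\frac{\mu(C\mid T)}{r^{|I|}}\,g(Y(z)).\]
The coefficients in the inner sum add up to at most $1$. If $z'$ satisfies (P1), they add up to at least $1-2\delta$, because by (\ref{walk}) the growth process started from $T$ hits $z'$ with probability at most $\delta$. If $z'$ satisfies (P2), then $|Y(z)-Y(z')|\leq\delta^3$ by (\ref{lipschitz}). Taking indicator functions for $g$, we find a constant $k=O(1)$ such that for all $u>0$, up to negligible errors,
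\begin{align*}
(1-k\delta)\Pr(Y\leq u)&\leq(u+\delta^3)\Pr(Y\leq u+\delta^3),\\
(u+\delta^3)\Pr(Y\geq u+\delta^3)&\leq(1+k\delta)\Pr(Y\geq u).
\end{align*}
So outside the interval $1\pm(k+1)\delta$, both tails shrink by a factor $1-\delta/2$ in each step of length $\delta^3$. After $\lfloor\delta^{-2}\rfloor$ steps they are negligible. This proves (P3).

\emph{Proof of (P4).} Again we expand the $p$-th moment of $S_{z\cup y_0}$ and choose the $p$ sequences one at a time. There are $O(p\ell)$ known clusters. By (\ref{include}), the choice of one sequence contributes at most
\[(1+O(\delta))^{q\ell}\sum_{X_1,\dots,X_\ell}\ \prod_{i=1}^\ell\mu(X_i)\prod_{i=0}^\ell\kappa(X_i,X_{i+1})\prod_{T\text{ known piece}}\frac1{r\mu(T)}.\]
Fix the set $Z\su\{1,\dots,\ell\}$ of those $i$ for which $X_i$ has a known piece. Choose consecutive elements $a<b$ of $Z\cup\{0,\ell+1\}$ with $b-a$ maximal.

First sum over $X_{a+1},\dots,X_{b-1}$. Each signed cluster is attached to both of its neighbours in the sequence at the same vertex. So this sum, including the factors $\kappa$ at both ends, is at most $P^{b-a}(u,v)/\sigma(v)$, where $u$ and $v$ are the attachment vertices of $X_a$ and $X_b$. This is always at most $n^{12}$. If $|Z|<L$, then $b-a\geq\ell_0$ and it is at most $1.01$ by (\ref{mix}).

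Next sum over $X_a,X_{a-1},\dots,X_1$, each with its predecessor fixed, and over $X_b,X_{b+1},\dots,X_\ell$, each with its successor fixed. By (\ref{halves}) and Lemma \ref{spread}, an index outside $Z$ contributes at most $1$, and an index in $Z$ at most $O(p\ell)^q\delta^5\leq\delta$. Since $\ell=L^{O(1)}$, the total over all $Z$ is at most
\[(1+O(\delta))^{q\ell}\Bigl(1.01(1+\delta)^\ell+n^{12}\sum_{h\geq L}(\ell\delta)^h\Bigr)\leq 1.05.\]
Thus the moment is at most $1.05^p$, and (P4) follows from Markov's inequality.
\end{proof}

\section{Proof of Lemma \ref{mainlem}}\label{sect5}

The assertions about $\pi_\tau$ were checked in Section \ref{sect4}. Fix a non-integer $\tau$. For $1\leq m\leq q$, let $\Phi_m$ be the flow that gives each $m$-move $z\to z'=z-C^-+C^+$ between full packings the weight
\begin{equation}\label{defPhi}
\pi(z)\frac{r\mu(C)}{\prod_{i<m}r\mu(C_i^-)}=(1\pm O(\delta))\,\pi(z')\frac{r\mu(C)}{\prod_{i<m}r\mu(C_i^+)},
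\end{equation}
where the equality is (\ref{ratio}). The flow $J$ will be a perturbation of $\Phi_q/\delta$.

To \emph{route} a flow $\Phi$ means to divide each weight $\Phi(z,z')$ among paths from $z$ to $z'$ of length at most $L^{O(1)}$. A path may traverse an ordered pair forwards or backwards. The \emph{load} of a pair is the total weight of the paths using it, counted with multiplicity. Write $\Phi\preceq\Phi'$ if $\Phi$ can be routed with load at most $L^{O(1)}\Phi'+\Phi''$ for some negligible flow $\Phi''$. We may chain a bounded number of such relations. If $\Phi\preceq\Phi'$, then
\begin{itemize}
\item[(R1)] $\E_\Phi\leq L^{O(1)}\E_{\Phi'+\Phi''}$, by the Cauchy--Schwarz inequality;
\item[(R2)] every signed flow bounded in absolute value by $\Phi$ has the same divergence as one bounded in absolute value by $L^{O(1)}\Phi'+\Phi''$.
\end{itemize}
Each of the flows and loads in the five claims below puts total weight at most $n^{O(1)}\pi(z)$ on the pairs containing a given $z$. So the part that involves atypical packings is always negligible.

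Our first aim is to show that $\Psi\preceq\Phi_q$. Let $0\leq m<q$, and let $y$ be a packing with $r+1$ clusters of each type below $m$, with $r-1$ of type $m$, and with $r$ of each higher type. A signed $m$-cluster $X$ \emph{fits} $y$ if its pieces belong to $y$ and its root is disjoint from $y$. Replacing these pieces by $X$ then gives a full packing $y[X]$. Let $\Sigma_m$ be the flow obtained by putting weight $\pi(y[X])\xi(X')$ on $y[X]\to y[X']$, for all such $y$ and all $X,X'$ that fit $y$.

\begin{claim}\label{route1} $\Sigma_m\preceq\Phi_{m+1}$ for $0\leq m<q$.
\end{claim}
\begin{proof} We treat each $y$ separately, and may assume that some $y[X]$ is typical. By (\ref{ratio}) there is a number $w$ with $\pi(y[X])=(1\pm\delta)w\xi(X)$ for all $X$ that fit. If a positive $X$ and a negative $X'$ fit and $\kappa(X,X')>0$, then by (\ref{halves}) the step $y[X]\to y[X']$ is an $(m+1)$-move. It determines $y$, and its $\Phi_{m+1}$-weight is
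\begin{equation}\label{edgeweight}
(1\pm\delta)\,w\,\xi(X)\kappa(X,X')\xi(X').
\end{equation}
For every signed cluster $X$, property (P3) with $T=X$ says that
\begin{equation}\label{rowsum}
\sum_{X'\text{ fits }y}\kappa(X,X')\xi(X')=1\pm O(\delta).
\end{equation}
Multiply by $\mu(X)$ and sum over all $X$ of one sign. By Lemma \ref{spread}(i) and (\ref{avoid}), the fitting clusters of each sign have total $\xi$-weight $1\pm O(\delta)$.

From now on all signed clusters are assumed to fit $y$. Let $S'\leq S_y\leq 1.1$ be the sum (\ref{defS}) restricted to such clusters. By (P2), the terms of (\ref{rowsum}) that use one of $q\ell$ given pieces have total weight at most $q\ell\delta^4$. Building sequences step by step, we get for every $X$
\[\sum_{X''\text{ positive}}S'(X,X'')\xi(X'')\geq(1-O(\delta))^{\ell+1}\geq 0.99.\]
Hence the positive $X''$ with $S'(X,X'')\geq 1/2$ have $\xi$-weight at least $0.8$. For any $X$ and $X'$, those $X''$ with this property for both have $\xi$-weight at least $1/2$.

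To route $y[X]\to y[X']$, choose such an $X''$ with probability proportional to $\xi(X'')$. Join each of $X$ and $X'$ to $X''$ by a sequence chosen with probability proportional to its term in $S'$. In total, a sequence $X_0,\dots,X_{\ell+1}$ receives weight
\[O\Bigl(w\prod_{i=0}^{\ell+1}\xi(X_i)\prod_{i=0}^{\ell}\kappa(X_i,X_{i+1})\Bigr).\]
Fix two consecutive terms and sum over the others using (\ref{rowsum}). This shows that the load on each $(m+1)$-move is $O(\ell)$ times its weight (\ref{edgeweight}).
\end{proof}

\begin{claim}\label{route2} $\Phi_m\preceq\Sigma_m$ for $1\leq m<q$.
\end{claim}
\begin{proof} Consider an $m$-move $z\to z'=z-C^-+C^+$, and divide its weight equally among the $r$ clusters $X\in z$ of type $m$. Put $y=z-X+X^+$ and $y'=z'-X+X^+$. Writing the signs explicitly, we use the path
\[z=y[X,+]\ \longrightarrow\ y[C,-]=y'[C,+]\ \longleftarrow\ y'[X,+]=z'.\]
By (\ref{defPhi}) it carries weight $\pi(z)\xi(C,-)=(1\pm O(\delta))\pi(z')\xi(C,+)$. Up to a factor $1\pm O(\delta)$, this is the weight of each of the two terms of $\Sigma_m$ that it uses. Either term determines the path.
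\end{proof}

Let $1\leq m\leq q$ and $\eps\in\{+,-\}$. Take a full packing $\hat z$, an $m$-cluster $C$ disjoint from $\hat z$, and clusters $F=(F_0,\dots,F_{m-1})$ in $\hat z$, where $F_i$ has type $i$. The \emph{planting path} of $(\hat z,C,F)$ with sign $\eps$ starts at $\hat z$ and exchanges $F_i$ for $C_i^\eps$, for $i=0,\dots,m-1$ in turn.

\begin{claim}\label{plant} Fix $m$ and $\eps$, and give each planting path the weight $\pi(\hat z)r^{1-m}\mu(C)$. Then every exchange of type $j<m$ out of a typical packing has load $1\pm O(\delta)$ times its $\Psi_j$-weight.
\end{claim}
\begin{proof} Consider the exchange $z\to z-F_j+T$. A planting path through it is specified by three choices. First, we choose a free extension $C$ of $T$ in $z$, with $I=\{0,\dots,j-1\}$. Second, we choose $F_{j+1},\dots,F_{m-1}\in z$, in $r^{m-1-j}$ ways. Third, we choose disjoint $F_0,\dots,F_{j-1}$ avoiding $z$ and $C$. By (\ref{ratio}), $\pi(\hat z)=(1\pm\delta)\pi(z)\prod_{i<j}\mu(F_i)/\mu(C_i^\eps)$. So by (\ref{avoid}) the load is
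\[(1\pm O(\delta))\,\pi(z)\sum_C\frac{\mu(C)}{\prod_{i<j}r\mu(C^\eps_i)}=(1\pm O(\delta))\,\pi(z)\mu(T)Y(z),\]
and (P3) completes the proof.
\end{proof}

\begin{claim}\label{route3} $\Psi\preceq\Phi_q$.
\end{claim}
\begin{proof} Claims \ref{route1} and \ref{route2} give $\Sigma_m\preceq\Phi_q$ for all $m<q$, by downward induction. Since $\Psi_0\leq\Sigma_0$, it suffices to show that $\Psi_m\preceq\Sigma_m+\Psi_0+\dots+\Psi_{m-1}$ for $1\leq m<q$.

Divide the weight of an exchange $z\to z'=z-X+X'$ of type $m$ equally among the $r^m$ choices of $F=(F_0,\dots,F_{m-1})$ in $z$. Each share is
\[\pi(z)\mu(X')r^{-m}=(1\pm O(\delta))\pi(z')\mu(X)r^{-m}.\]
Regard $X$ and $X'$ as positive, and let $y=z-X-F+X^++(X')^+$. Follow the planting path of $(z,X',F)$ from $z$ to $y[X]$, step to $y[X']$, and follow the planting path of $(z',X,F)$ backwards to $z'$.

A given planting path is used as a first part for at most $r$ choices of $X$, and as a last part for at most $r$ choices of $X'$. So Claim \ref{plant} bounds the load from these parts. For the middle step we sum over $F$. By (\ref{ratio}), its load is at most $2\pi(y[X])\xi(X')$.
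\end{proof}

Next we show that $\Phi_q$ is nearly a circulation.

\begin{claim}\label{balance} We have $\dv\Phi_q=\dv\Theta_1$ for a signed flow $\Theta_1$ such that $|\Theta_1|$ is at most $O(\delta)\Psi$ plus a negligible flow.
\end{claim}
\begin{proof} Divide the weight of a move $z\to z'=z-C^-+C^+$ among all tuples $F=(F_0,\dots,F_{q-1})$ of disjoint clusters of types $0,\dots,q-1$ avoiding $z$ and $C$, in proportion to $\prod\mu(F_i)$. Put $\hat z=z-C^-+F$. Every triple $(\hat z,C,F)$ in the definition of planting paths with $m=q$ arises exactly once. By (\ref{avoid}) and (\ref{ratio}), its share is $(1\pm O(\delta))\pi(\hat z)r^{1-q}\mu(C)$.

The two planting paths of this triple lead from $\hat z$ to $z$ and to $z'$. Send the share backwards along the first and forwards along the second, and let $\Theta_1$ be the resulting signed flow. By Claim \ref{plant}, on every exchange out of a typical packing the negative and the positive contribution are both $1\pm O(\delta)$ times its $\Psi$-weight. They cancel up to the stated error.
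\end{proof}

We can now construct $J$ and $J'$. By Lemma \ref{exchange} and Claim \ref{balance},
\[\partial_\tau\pi=\dv(\Phi_q/\delta)+\dv(\Theta_0-\Theta_1/\delta),\]
and $|\Theta_0-\Theta_1/\delta|$ is at most $O(L)\Psi$ plus a negligible flow. By Claim \ref{route3} and (R2), we may replace $\Theta_0-\Theta_1/\delta$ by $\Theta_2+\Theta_3$, where $|\Theta_2|\leq L^{O(1)}\Phi_q\leq\Phi_q/(2\delta)$ and $\Theta_3$ is negligible. Reversing pairs where necessary, we may assume $\Theta_3\geq 0$. Then $J_0=\Phi_q/\delta+\Theta_2$ satisfies
\[\frac{\Phi_q}{2\delta}\leq J_0\leq\frac{2\Phi_q}{\delta}\qquad\text{and}\qquad\partial_\tau\pi=\dv(J_0+\Theta_3).\]
In particular $J_0$ is a flow that uses only forward moves. By Lemma \ref{exchange}, Claim \ref{route3} and (R1), we have $\Ent_\pi(f^2)\leq\E_{J_0+\Theta_4}(f)$ for some negligible flow $\Theta_4$. We may take $\Theta_4$ symmetric, so that $\dv\Theta_4=0$.

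Let $J$ be the restriction of $J_0$ to moves between typical packings without inactive vertices, and let $J'=(J_0-J)+\Theta_3+\Theta_4$. Then (a), (b) and (d) hold. For the other two properties, note that each fraction in (\ref{defPhi}), with $m=q$, is the weight of $C$ as an extension of any one of the corresponding pieces, where $I$ consists of all other indices.
\begin{itemize}
\item[(c)] Sum (P3) over the $r$ clusters of type $0$ in a typical $z$. This shows that the moves out of $z$ have $\Phi_q$-weight at most $(1+O(\delta))r\pi(z)$, and so do the moves into $z$. Hence $\Vert J\Vert\leq 3r/\delta$, and (\ref{inactive}) gives $\Vert J'\Vert\leq 1/n$.
\item[(e)] Let $z$ be typical. There is a type $j$, depending only on the side of $v$, such that $C^-_j$ meets $\Gamma(v)$ whenever $v$ is born. By (P1) there are at most $L^2$ choices for this piece in $z$. By (P2), the moves in question have $J$-weight at most $(2/\delta)L^2\delta^4\pi(z)\leq\delta\pi(z)$. Deaths are treated in the same way, using $C^+$.
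\end{itemize}
Finally, for each $\tau$ the pairs $(J,J')$ satisfying (a) to (e) form a non-empty compact convex set. It is defined by closed linear conditions whose coefficients are continuous between integer times. Its element of least Euclidean norm is therefore a measurable function of $\tau$. This completes the proof of Lemma \ref{mainlem}.

\appendix
\section{Proof of Lemma \ref{host}}

We first show that if $G$ has many copies of a small graph in which every part can be replaced, then it has a regular subgraph of polylogarithmic size. The next two lemmas adapt the use of expanding subfamilies and random walks in \cite{st,jlmy}. For even $s$ the subgraph they produce is a blow-up of a cycle, as in \cite{janzer1}.

\begin{lem}\label{expander} Let $\F$ be a non-empty set of size $n^{O(1)}$ with $h=O(1)$ partitions. Suppose that the $i$-th partition has at most $L^{O(1)}|\F|/D_i$ classes, each of size at most $D_i$. Then there is a non-empty $\F'\su\F$ with the following properties. The classes of the $i$-th partition restricted to $\F'$ have size at least $L^{-O(1)}D_i$. If $E_i$ is the operator that averages over these classes, then $E_1\cdots E_h$ has norm $1-\Omega(L^{-4})$ on functions of mean zero on $\F'$.
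\end{lem}
\begin{proof} For $S\su\F$ let
\[\varphi(S)=\sum_U|S\cap U|\log|S\cap U|-\frac{|S|\log|S|}{L},\]
where $U$ runs over the classes of all partitions. Choose a non-empty $\F'$ maximizing $\theta=\varphi(\F')/|\F'|$. Comparing with $\F$ and using convexity gives $\theta\geq\sum_i\log D_i-O(\log L)$. From now on restrict all classes to $\F'$. If $x\in\F'$ lies in the classes $U_1,\dots,U_h$, then
\[\theta\leq\varphi(\F')-\varphi(\F'-x)\leq\sum_i(1+\log|U_i|).\]
As $|U_i|\leq D_i$ for all $i$, the first property follows.

Let $S\su\F'$ with $|S|\leq|\F'|/2$, and let $p_U=|S\cap U|/|U|$. The inequality $\varphi(S)+\varphi(\F'\mi S)\leq\varphi(\F')$ gives $\sum_U|U|\mathsf{h}(p_U)=\Omega(|S|/L)$, where $\mathsf{h}$ is the binary entropy function. Since $|U|\leq n^{O(1)}$, we have $\mathsf{h}(p_U)\leq O(L)p_U(1-p_U)$. So the chain $\frac1h\sum E_i$ has conductance $\Omega(L^{-2})$. By Cheeger's inequality, $\sum_i\Vert f-E_if\Vert^2=\Omega(L^{-4})\Vert f\Vert^2$ whenever $f$ has mean zero.

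Put $f_0=f$ and $f_i=E_if_{i-1}$. The $E_i$ are orthogonal projections, so
\[\Vert f-E_if\Vert^2\leq\Vert f-f_i\Vert^2\leq h\sum_{j}\Vert f_j-f_{j-1}\Vert^2=h(\Vert f\Vert^2-\Vert f_h\Vert^2).\]
This bounds the norm of $E_h\cdots E_1$, and hence that of its adjoint.
\end{proof}

Let $\F$ be a family of tuples of distinct vertices, all of the same length $O(1)$. Let $I_1,\dots,I_h$, with $h=O(1)$, be sets of positions that together cover all positions. An \emph{$i$-class} is a maximal set of tuples in $\F$ that agree outside $I_i$. A \emph{round} consists of $h$ steps. The $i$-th step passes to a tuple in the same $i$-class, and \emph{inserts} the entries of that tuple in the positions $I_i$.

\begin{lem}\label{resample} There is $k=O(1)$ such that the following holds. Suppose that in each $i$-class every vertex occurs in the positions $I_i$ of at most $b$ tuples, and that $|\F|$ exceeds $bL^k$ times the total number of distinct classes. Then there is a closed sequence of $4\lceil L^6\rceil$ rounds in which all inserted vertices are distinct.
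\end{lem}
\begin{proof} Repeatedly delete classes with fewer than $bL^k$ tuples. Some tuples remain. Group them according to the sizes of their $h$ classes, rounded up to powers of two, and apply Lemma \ref{expander} to the largest group. In the resulting family $\F'$ all classes have at least $bL^{k-O(1)}$ tuples, where the implied constant does not depend on $k$.

Perform each step uniformly at random within $\F'$. After $\ell=\lceil L^6\rceil$ rounds, all transition probabilities are $(1\pm\frac12)/|\F'|$. Give each closed sequence of $4\ell$ rounds the product of its transition probabilities as a weight. The total weight is at least $1/2$. If a vertex is inserted twice, then one of the four quarters of the sequence contains neither of these two insertions. Summing over that quarter, we see that such sequences have total weight at most $6$ times the probability that a stationary walk of $3\ell$ rounds inserts some vertex twice. This is $\ell^2L^{O(1)-k}$, which is less than $1/2$ for large $k$.
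\end{proof}

When the tuples are copies of a graph, we take the union of all copies along the sequence. The degree of a vertex in this union is the number of vertices that occupy adjacent positions during its stay. We use three cases.
\begin{itemize}
\item[(U1)] For copies of $K_{t,t}$, with each position replaced separately once per round, the union is $2t$-regular.
\item[(U2)] For paths on three vertices, with the sets $\{1\},\{2\},\{3\},\{2\}$, the union is $3$-regular.
\item[(U3)] For $6$-cycles, with the sets $\{1,2\},\{3,4\},\{5,6\}$, the union is $3$-regular.
\end{itemize}
The union has $O(L^6)$ vertices. So by (\ref{assumption}) the hypothesis of Lemma \ref{resample} must fail whenever the union would be $s$-regular.

\medskip
\textbf{Step 1: An almost regular subgraph.}
Call a subgraph of $G$ on $n_1$ vertices \emph{dense} if, for some $d_1$ with $L^2\leq d_1\leq d$, it has average degree at least $d_1$ and $n_1\leq r_0d_1^{s/(s-2)}$. By \cite{js}, both $G$ and every dense subgraph contain an $s$-regular subgraph. So (\ref{assumption}) forces $d\geq L^2$, which means that $G$ is dense. It also forces $d_1\geq 16LM^{6s}$ for every dense subgraph. Take a dense subgraph with the fewest vertices, and put $\Delta=\lfloor d_1/(8L)\rfloor$.

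We use an argument of Pyber \cite{pyber}. Pass to a bipartite subgraph of minimum degree at least $d_1/4$, and let $U_0$ be its larger side. For $i=1,\dots,\lceil d_1/4\rceil$, choose a minimal non-empty $U_i\su U_{i-1}$ with $|\Gamma(U_i)|\leq|U_i|$ in the current graph. By Hall's theorem there is a perfect matching between $U_i$ and $\Gamma(U_i)$, and we remove its edges. The vertex sets of these matchings are nested, and some $\Delta$ consecutive ones have sizes within a factor two of each other. Their union $H_1$ has maximum degree at most $\Delta$ and at least $N_1\Delta/4$ edges, where
\begin{equation}\label{N1}
N_1=|V(H_1)|\leq L^{O(1)}r_0\Delta^{s/(s-2)}.
\end{equation}

\medskip
\textbf{Step 2: Codegrees.}
Let $\co(x,x')=|\Gamma(x)\cap\Gamma(x')|/\Delta$ in $H_1$, where $x=x'$ is allowed. We show that for $1\leq a,b\leq t$,
\begin{align}
\sum_{x,x'}\co(x,x')^a&\leq L^{O(1)}N_1\Delta\lambda^{a-1},\label{co1}\\
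\sum_{xy,\,x'y'}\co(x,x')^a\co(y,y')^b&\leq L^{O(1)}N_1\Delta^3\lambda^{a+b-1}\qquad\text{if $s$ is odd}.\label{co2}
\end{align}
The second sum is over pairs of oriented edges. For $s=3$ we will first delete some edges, keeping at least $L^{-O(1)}N_1\Delta$ of them. Let $m(x)$ be the sum of $\co(x,x')^t$ over all $x'$ with $\co(x,x')>\lambda$. Since $\sum_{x'}\co(x,x')\leq\Delta$ and $\lambda^{1-t}\leq\Delta$, we have
\begin{equation}\label{co3}
\sum_{x'}\co(x,x')^a\leq\Delta\lambda^{a-1}+m(x)\lambda^{a-t}\leq(1+m(x))\Delta\lambda^{a-1}.
\end{equation}

\textbf{Case A: $s$ is even.} Let $h_a$ be the number of homomorphisms from $K_{a,t}$ to $H_1$. At least $h_t-t^2h_{t-1}$ of those from $K_{t,t}$ are injective, and in (U1) they form at most $2th_{t-1}$ classes. Hence $h_t\leq L^{O(1)}h_{t-1}$. The number $h_a$ is the sum of the $a$-th powers of the codegrees of all $t$-tuples, so it is log-convex in $a$. Thus $h_2\leq L^{O(1)}h_1\leq L^{O(1)}N_1\Delta^t$. This gives $\sum_xm(x)\leq L^{O(1)}N_1$, and (\ref{co1}) follows from (\ref{co3}).

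\textbf{Case B: $s=3$.} Here (\ref{co1}) is trivial. Let $\F$ consist of the paths $(x,v,x')$ whose ends have at least $2L^k$ common neighbours. In (U2) it has at most $|\F|/(2L^k)+4e(H_1)$ classes, so $|\F|\leq 8L^ke(H_1)$. Regard these paths as conflicts between edges. By Tur\'an's theorem we can keep an $L^{-O(1)}$ fraction of the edges so that no conflict remains. Now any two vertices have at most $2L^k$ common neighbours.

Hence we may use (U3) with $b=4L^k$. There are at most $3N_1\Delta^3$ classes, so there are at most $L^{O(1)}N_1\Delta^3$ cycles of length six. By the codegree bound, the same estimate holds for all closed walks of length six. As $\lambda=\Delta^{-2}$, this is (\ref{co2}).

\textbf{Case C: $s\geq 5$ is odd.} The assumption $d\leq n^{\alpha_s}$ says that $r_0\geq d^{4/(s-2)^2}$. This is the only place where we need more than $d\leq n^{1-2/s}$.

We claim that $m(x)\leq L^4$ for all $x$. Otherwise, by dyadic decomposition there are $\gamma\in[\lambda,1]$ and $p$ vertices $x'$ with $\co(x,x')\geq\gamma$, where $p\gamma^t\geq L^2$. Let $p'=\min(p,\Delta)$. Take $p'$ of these vertices, together with the $p'$ vertices of $\Gamma(x)$ having the most edges to them, or all of $\Gamma(x)$ if it is smaller. This subgraph has at most $2p'<n_1$ vertices and average degree at least $\gamma p'$, and $L^2\leq\gamma p'\leq d$.

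If $p'=\Delta$, then $p'^2\gamma^s\geq\Delta^2\lambda^s=\lambda^2$. If $p'=p$, then $p'^2\gamma^s\geq\gamma\geq\lambda^2$. In both cases
\[2p'(\gamma p')^{-s/(s-2)}=2(p'^2\gamma^s)^{-1/(s-2)}\leq 2\Delta^{4/(s-2)^2}\leq r_0.\]
So we have found a smaller dense subgraph, a contradiction.

Now (\ref{co3}) gives (\ref{co1}). For (\ref{co2}), fix $xy$. By (\ref{co3}), the terms with $\co(y,y')\leq\lambda$ contribute at most $\Delta\lambda^b\cdot L^{O(1)}\Delta\lambda^{a-1}$. The same bound holds for the terms with $\co(x,x')\leq\lambda$. The other terms contribute at most $m(x)m(y)\lambda^{a+b-2t}\leq L^8\Delta^2\lambda^{a+b-1}$. Summing over $xy$ gives (\ref{co2}).

\medskip
\textbf{Step 3: The graph $H$ and the good forests.}
Call a star or, for odd $s$, a double star in $H_1$ \emph{heavy} if it is of one of the shapes in (H4) and violates the bound given there. Heavy trees have at most $s$ edges. By (\ref{co1}), (\ref{co2}) and Markov's inequality, there are at most $L^{O(1)}N_1\Delta^j/M$ heavy trees with $j$ edges. Delete every vertex that, for some $j$, lies in more than $\Delta^j/\sqrt M=\delta^{3s}\Delta^j$ of them. This deletes at most $L^{O(1)}N_1/\sqrt M$ vertices, and hence at most half of the edges.

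Apply Lemma \ref{expander} to the remaining edges, partitioned by their ends on either side, with $D_1=D_2=\Delta$. Let $H$ be the graph formed by the resulting edges. The norm of $E_1E_2$ on functions of mean zero is the second singular value in the definition of the gap. So (H2) holds.

We define \emph{bad} subtrees of $H$ with $j$ edges for $j=s,s-1,\dots,0$. Such a tree is bad if it is heavy, or if $j<s$ and it is contained in more than $\delta^2\Delta$ bad trees with $j+1$ edges. If $b_j$ counts the bad trees with $j$ edges that contain a given vertex, and $b_{s+1}=0$, then
\[b_j\leq\delta^{3s}\Delta^j+\frac{(j+1)b_{j+1}}{\delta^2\Delta}.\]
Hence $b_0=O(\delta^s)<1$, so no single vertex is bad. Call a forest good if it has no bad subtree. Then (H4) is immediate. For (H3), note that a bad subtree created by a new pendant edge extends one of the $O(1)$ subtrees of the old forest, none of which is bad.

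The upper bound in (H1) follows from (\ref{N1}). For the lower bound, first let $s$ be even. By (H2) and (H3) there are at least $L^{-O(1)}N\Delta^t$ good stars with $t$ leaves, and by (H4) there are at most $MN^t$. So $\rho^{t-1}=N^{t-1}\Delta^{-t}\geq L^{-O(1)}/M$. For odd $s$, counting good $(t,t)$-double stars in the same way gives $\rho^{s-2}=N^{s-2}\Delta^{-s}\geq L^{-O(1)}/M$. In both cases $\rho\geq M^{-2}$, which completes the proof of Lemma \ref{host}.

\end{document}
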